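\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\large\bf An $N^{3/2}$ Bound on the Complete Superconformal Index of M2-branes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that the superconformal index of $N$ M2-branes, with all fugacities and all monopole sectors included, obeys $\log|I_N|\leq CN^{3/2}/\beta$ whenever its four fugacities have modulus at most $e^{-\beta}$, $0<\beta\leq1$. The constant is absolute, and no Cardy limit or saddle point approximation is used. The indicial entropy at charge $n\geq N^{3/2}$ is therefore $O(N^{3/4}n^{1/2})$, the order of the entropy of supersymmetric black holes in $AdS_4\times S^7$. The proof uses the ADHM description, dual to $\mathcal{N}\!=\!6$ Chern-Simons theory at level one. It extends to $\ell$ flavors, where it gives $\sqrt{\ell}N^{3/2}$. For the Chern-Simons theory at every level, we also prove that the index stays bounded as $N\to\infty$ at all real chemical potentials.
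\end{abstract}

\tableofcontents

\section{Introduction}

A basic prediction of holography is that $N$ coincident M2-branes carry of order $N^{3/2}$ degrees of freedom \cite{KT}, although the gauge theories describing them have of order $N^2$ fields. One would like to see this reduction in the spectrum itself. The superconformal index is a natural place to look, since it counts states and can be computed at strong coupling.

For the $U(N)_k\times U(N)_{-k}$ theory of \cite{ABJM}, Kim \cite{Kim} obtained the index at finite $N$ and $k$ as a sum of matrix integrals over magnetic fluxes, extending the zero flux result of \cite{BM}. He took $N\to\infty$ at order one chemical potentials by expanding around uniform holonomies, and matched the result with gravitons in several flux sectors. That calculation shows no deconfinement. It left open whether the index has a deconfined regime, and how $N^{3/2}$ could replace $N^2$ there.

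Much has been learned since. Finite $N$ corrections have been organized into giant graviton expansions \cite{AFI,GL,Okazaki}. At complex fugacities, saddle points with free energy of order $N^{3/2}$ were found in the Cardy limit, and they reproduce the black hole entropy \cite{CHK,CH,NP}. Subleading terms were computed in \cite{GJP,BCHR}, a formula beyond this limit was conjectured in \cite{Hristov}, and small ranks were studied numerically in \cite{HLT,BHSVZ}.

A calculation around one saddle point does not bound the index, however, and the absence of $N^2$ growth is far from obvious. The zero flux sector is independent of $k$. According to the estimate in \cite{BHSVZ}, its entropy at large charge $n$ is proportional to $Nn^{1/2}$, while that of the black hole at $k=1$ is proportional to $N^{3/4}n^{1/2}$. Holography thus requires the monopole sectors to cancel the leading growth of the zero flux sector. Dominance of the black hole saddle is stated as a conjecture in \cite{BHSVZ}. We know of no earlier bound on the index, valid at all complex fugacities, with a power of $N$ less than two in the exponent.

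In this paper we prove such a bound with the power $\frac32$. It is given in (\ref{main}), and holds for every $N$, for all phases of the fugacities, and from order one temperature up to the Cardy limit. Its dependence on both $N$ and the temperature is that of the black hole free energy. We first carry out the cancellation between flux sectors exactly. The surviving terms are labeled by Young diagrams with $N$ boxes. In each of them, the interactions of one eigenvalue with all others telescope to the corners of Young diagrams. There are $N$ eigenvalues, and a diagram has $O(\sqrt N)$ corners.

The Young diagram expansion is due to Choi, Hwang and Kim \cite{CHK}; see also \cite{HKP,CDZ1,CDZ2}. We derive it again in a form whose convergence is under control. The new step is the uniform estimate of its terms. Corner counting and small denominators also appear in work on the convergence of instanton sums, see for example \cite{LeFloch}.

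Our second result, (\ref{real}), concerns the integral of \cite{Kim} at any level. At real chemical potentials it is bounded uniformly in $N$ and $k$, and it converges to the large $N$ expression obtained there. This excludes first order transitions, which an expansion around uniform holonomies cannot detect.

Section 2 introduces the two integral formulae and evaluates one of them by residues. Section 3 proves the bounds, and section 4 discusses what remains open. Appendices A and B contain the pole analysis and the corner estimate.

\section{Superconformal index for M2-branes}

\subsection{The theories}

We use fugacities $x_1,\ldots,x_4$ for the four complex planes transverse to the branes, with $|x_a|<1$. In terms of the variables of \cite{Kim},
\begin{equation}
 x_{1,3}=(xy_3)^{\frac12}(y_1/y_2)^{\pm\frac12}\ ,\qquad
 x_{2,4}=(x/y_3)^{\frac12}(y_1y_2)^{\pm\frac12}\ .
\end{equation}
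A state with energy $\epsilon$ and spin $j_3$ contributes a monomial of total degree $n=2(\epsilon+j_3)$. We write
\begin{equation}
 t=x_1x_2\ ,\quad u=x_3x_4\ ,\quad q=tu=x^2\ ,\quad
 (z)_\infty=\prod_{n\geq0}(1-zq^n)\ .
\end{equation}

In the Chern-Simons theory, let $N_m$ and $\tilde N_m$ be the multiplicities of the flux $m\in\mathbb Z$ in the two gauge groups, so that $\sum N_m=\sum\tilde N_m=N$. The formula of \cite{Kim} reads
\begin{equation}\label{abjm}
 I_{N,k}=\sum_{\{N_m,\tilde N_m\}}x^{\epsilon_0}\int\prod_m dU_m\,d\tilde U_m
 \left(\frac{\det U_m}{\det\tilde U_m}\right)^{km}
 \exp\left[\sum_{n\geq1}\frac1n\,v_n^\dagger\,\mathsf F_n\,v_n\right].
\end{equation}
The integrals are over $U(N_m)$ and $U(\tilde N_m)$ with Haar measure, and $v_n=({\rm tr}\,U_m^n,{\rm tr}\,\tilde U_m^n)_{m\in\mathbb Z}$. The Casimir energy can be written as $\epsilon_0=\sum_m\big(\sum_{m'\leq m}(N_{m'}-\tilde N_{m'})\big)^2$. The matrix $\mathsf F_n$ is obtained by raising all fugacities to the $n$'th power in
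\begin{equation}\label{letters}
 \mathsf F=1-\begin{pmatrix}1&-f^+\\-f^-&1\end{pmatrix}\otimes P\ ,\qquad
 P_{mm'}=x^{|m-m'|}\ ,\qquad
 f^+=\frac{x_1+x_3-q/x_2-q/x_4}{1-q}\ ,
\end{equation}
where $f^-$ is $f^+$ with $(x_1,x_3)\leftrightarrow(x_2,x_4)$. Only sectors with equal total fluxes contribute.

M2-branes in flat space are also described by the ADHM theory, the $\mathcal N\!=\!4$ $U(N)$ gauge theory with one adjoint and one fundamental hypermultiplet. Define
\begin{equation}\label{phi}
 E(z)=\frac{(uz)_\infty}{(z)_\infty}\ ,\qquad
 \phi(z)=(1-z)\!\!\prod_{g=x_1,x_2,u}\!\!\frac{(qz/g)_\infty}{(gz)_\infty}
 =\frac{E(x_1z)E(x_2z)}{E(z)E(tz)}\ ,
\end{equation}
and $K=\prod_g(q/g)_\infty/(g)_\infty$. With $m^\pm=\max(\pm m,0)$, its index is \cite{HNO,Okazaki}
\begin{equation}\label{adhm}
 I_N=\frac{K^N}{N!}\sum_{m\in\mathbb Z^N}\oint\prod_i\frac{dz_i}{2\pi iz_i}\,
 x_3^{m_i^+}x_4^{m_i^-}\prod_\pm E\big(t^{\frac12}x^{|m_i|}z_i^{\pm1}\big)
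 \prod_{i\neq j}\phi\Big(x^{|m_i-m_j|}\frac{z_i}{z_j}\Big)\ ,
\end{equation}
integrated over $|z_i|=1$. The flux sum converges geometrically, and the signs of the square roots can be absorbed in the $z_i$. So $I_N$ is holomorphic in the polydisc $|x_a|<1$. Each flux sector of (\ref{abjm}) is likewise holomorphic there.

The infrared duality between the two theories gives
\begin{equation}\label{duality}
 I_{N,1}=I_N\ .
\end{equation}
The duality is derived by local dualization in section 3.4 of \cite{CHM}, and (\ref{duality}) was checked for small $N$ in \cite{GKLP,HNO}. We take it from the literature. None of our proofs uses it. It is needed only to read the bound on (\ref{adhm}) as a bound on (\ref{abjm}) at $k=1$.

\subsection{The integrand and its contour}

We shall need the two functions
\begin{equation}\label{theta}
 \vartheta(z)=\frac{E(z)}{E(t/z)}=\frac{(uz)_\infty(q/uz)_\infty}{(z)_\infty(q/z)_\infty}\ ,\qquad
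 S(z)=\frac{\phi(1/z)}{\phi(z)}=\frac{\vartheta(z)\vartheta(tz)}{\vartheta(x_1z)\vartheta(x_2z)}\ .
\end{equation}
They satisfy
\begin{equation}\label{periodic}
 \vartheta(qz)=u^{-1}\vartheta(z)\ ,\quad S(qz)=S(z)\ ,\quad S(1/z)=1/S(z)\ ,\quad S(1)=-1\ .
\end{equation}
Let $w_i=t^{-1/2}x^{-m_i}z_i$ and $X_i=q^{m_i}w_i$. The integrand of (\ref{adhm}) becomes
\begin{equation}\label{F}
 F_m(w)=K^N\prod_i x_3^{m_i}E(tX_i)E(1/w_i)\prod_{i<j}\phi(X_j/X_i)\,\phi(w_i/w_j)\ .
\end{equation}
This is immediate for $0\leq m_1\leq\cdots\leq m_N$. By (\ref{periodic}) the one-body factor also equals $x_4^{-m_i}E(tw_i)E(1/X_i)$, and the two-body factor is symmetric in $i,j$. Hence (\ref{F}) holds for all fluxes, and for any ordering of the labels.

To display the poles, put $\Gamma(\zeta,\omega)=(q\zeta)_\infty/(1/\omega)_\infty$. Then
\begin{equation}\label{Gamma}
\begin{aligned}
 E(tX)E(1/w)&=\Gamma(X,w)\,\Gamma\Big(\frac1{tw},\frac1{tX}\Big)\ ,\\
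 \phi(\zeta)\phi(1/\omega)&=(1-\zeta)(1-1/\omega)\prod_{g}
 \Gamma\Big(\frac\zeta g,\frac\omega g\Big)\Gamma\Big(\frac1{g\omega},\frac1{g\zeta}\Big)\ .
\end{aligned}
\end{equation}
At fixed $\zeta/\omega\in q^{\mathbb Z}$, the function $\Gamma$ has poles only where both arguments are non-negative powers of $q$.

We now give all flux sectors the same contour. Take $|w_i|=|t|^{-1/2}|q|^{-\tau m_i}$ and lower $\tau$ from $\frac12$ to $0$. Along the way $|X_i|^\tau|w_i|^{1-\tau}=|t|^{-1/2}$. For each $\Gamma$ in (\ref{Gamma}), a weighted geometric mean of the moduli of its arguments is then $|t|^{-1/2}$ or $|g|^{-1}$. These exceed one, so no pole is met. Therefore
\begin{equation}\label{common}
 I_N=\frac1{N!}\oint_{|w_i|=R}\prod_i\frac{dw_i}{2\pi iw_i}\sum_{m\in\mathbb Z^N}F_m(w)\ ,
 \qquad R=|t|^{-1/2}\ .
\end{equation}
Convergence on this contour is checked in appendix A.1.

\subsection{Calculation of the index}

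Assume that $\log|x_1|$, $\log|x_2|$, $\log|q|$ are linearly independent over $\mathbb Q$. For $p\in\mathbb Z^2$ write $\xi^p=x_1^{p_1}x_2^{p_2}$ and $|p|=\max(|p_1|,|p_2|)$. Let $e_1,e_2$ be the unit vectors and $e=e_1+e_2$. A Young diagram $\lambda$ is a finite subset of $\mathbb Z_{\geq0}^2$ closed under lowering either coordinate. A reverse plane partition on $\lambda$ is a map $\pi:\lambda\to\mathbb Z_{\geq0}$ which is non-decreasing in both coordinates. The sum of its values is $|\pi|$.

We shrink all circles in (\ref{common}) together. Poles in $w_i/w_j$ are never crossed. When a one-body pole is crossed, one variable is frozen there and the others go on shrinking. Appendix A shows that only simple poles occur, and that each pole surviving the flux sum adds a box to a Young diagram. The result is the absolutely convergent series
\begin{equation}\label{residue}
 I_N=\sum_{|\lambda|=N}\ \sum_{\pi,\rho}\pm F^*(\lambda,\pi,\rho)\ ,\qquad
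 X_s=\xi^sq^{\pi(s)}\ ,\quad w_s=\xi^sq^{\rho(s)}\quad(s\in\lambda)\ ,
\end{equation}
where $\pi,\rho$ are reverse plane partitions on $\lambda$. The star means that (\ref{F}) is evaluated at this point, omitting every factor $1-z$ with $z=1$ from the numerator and the denominator. We use the same notation for other products. Up to a sign it gives the leading Laurent coefficient in $\log z$, so multiplicative identities continue to hold for the moduli of starred functions. The signs will not be needed.

It remains to rewrite $|F^*|$ so that the arguments of $E$ and $\phi$ are small. Write $s'\prec_\pi s$ if $|X_{s'}|>|X_s|$, and define $\prec_\rho$ similarly from $w$. Use the order $\prec_\pi$ in (\ref{F}). If $s'$ precedes $s$ in both orders, replace $\phi(w_{s'}/w_s)$ by $S(\xi^{s-s'})\phi(w_s/w_{s'})$. Since $S(z)S(1/z)=1$, the extra factors have modulus
\begin{equation}
 \prod_{s'\prec_\pi s}|S^*(\xi^{s-s'})|^{\frac12}\prod_{s'\prec_\rho s}|S^*(\xi^{s-s'})|^{\frac12}\ .
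\end{equation}
Also $|E^*(1/w_s)|=|u|^{\rho(s)}|\vartheta^*(\xi^{-s})E(tw_s)|$. One obtains
\begin{equation}\label{W}
\begin{gathered}
 |F^*(\lambda,\pi,\rho)|=|K|^N|x_3|^{|\pi|}|x_4|^{|\rho|}\,W(\pi)W(\rho)\ ,\\
 W(\pi)=\prod_{s\in\lambda}\Big[\,|E(tX_s)|\,|\vartheta^*(\xi^{-s})|^{\frac12}
 \prod_{s'\prec_\pi s}|\phi(X_s/X_{s'})|\,|S^*(\xi^{s-s'})|^{\frac12}\Big]\ .
\end{gathered}
\end{equation}

\section{Large $N$ behavior of the index}

\subsection{Complex fugacities: the $N^{3/2}$ bound}

Our main result is that there is an absolute constant $C$ such that, for all $N\geq1$ and $0<\beta\leq1$,
\begin{equation}\label{main}
 \boxed{\ \log|I_N(x_1,x_2,x_3,x_4)|\leq C\,\frac{N^{3/2}}{\beta}\qquad
 {\rm whenever}\quad|x_1|,\ldots,|x_4|\leq e^{-\beta}\ }
\end{equation}
In this subsection and the next, $C$ denotes absolute constants which may change from line to line.

By the maximum principle it suffices to prove (\ref{main}) on one torus whose radii are all at least $e^{-\beta}$. We use this freedom to control small denominators. Define the height $h(z)=-\beta^{-1}\log|z|$, and choose the torus
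\begin{equation}\label{torus}
 h(x_1)=\frac{2^{1/3}}6\ ,\qquad h(x_2)=\frac{2^{2/3}}6\ ,\qquad h(q)=1\ ,\qquad h(x_3)=h(x_4)\ .
\end{equation}
All four $h(x_a)$ lie between $\frac15$ and $\frac13$, and (\ref{residue}) applies for every choice of phases.

Let $\psi(z)=-\log(1-e^{-\beta|h(z)|})$ for $|z|\neq1$, and $\psi(1)=0$. Then
\begin{equation}\label{psi}
 \big|\log|1-z|\big|\leq\psi(z)+\beta\max(-h(z),0)\qquad(|z|\neq1)\ .
\end{equation}
Since $\int_0^\infty-\log(1-e^{-\beta y})\,dy=\pi^2/6\beta$, we have $\log|K|\leq C/\beta$ and $\log|E(tX_s)|\leq C/\beta$.

For a Young diagram $\mu$, define integers $\kappa_\mu(c)$ by
\begin{equation}\label{kappa}
 (1-x_1)(1-x_2)\sum_{s\in\mu}\xi^{-s}=\sum_c\kappa_\mu(c)\,\xi^{-c}
 =\xi^{e}+\sum_{d\ {\rm removable}}\xi^{-d}-\sum_{d\ {\rm addable}}\xi^{e-d}\ .
\end{equation}
We call $c$ a corner of $\mu$ if $c=-e$, or $c$ is removable, or $c+e$ is addable. A diagram with $M$ boxes has at most $C(1+\sqrt M)$ corners. Appendix B proves the following estimate. Let $\mu_l$, $l\in\mathbb Z$, be a non-decreasing sequence of Young diagrams with at most $M\leq N$ boxes each. Let $Y=\xi^pq^n$ with $|p|\leq N+1$ and $n\in\mathbb Z$. Then
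\begin{equation}\label{corner}
 \sum_{l\in\mathbb Z}\ \sum_{c\ {\rm corner\ of}\ \mu_l}\psi(Y\xi^{-c}q^{-l})
 \leq\frac C\beta\left(\sqrt M+\log^22N\right)\leq\frac{C\sqrt N}\beta\ .
\end{equation}

We now bound the factor of $W(\pi)$ belonging to one box $s$. The modulus $|X_{s'}|$ decreases strictly along rows and columns. Thus
\begin{equation}
 \mu=\{s':s'\prec_\pi s\}\ ,\qquad \mu_l=\{s'\in\mu:\pi(s')<l\}
\end{equation}
are Young diagrams, and $\mu_l$ is non-decreasing in $l$.

Consider first the factors $\phi$. Expand each $E$ in the last expression of (\ref{phi}) as a product over $n\geq0$, and put $l=\pi(s')-n$. At fixed $l$ the box $s'$ runs over $\mu\setminus\mu_l$. So (\ref{kappa}) gives
\begin{equation}
 \prod_{s'\in\mu}\phi(X_s/X_{s'})=\prod_{l\in\mathbb Z}\prod_c
 \left(\frac{1-X_s\xi^{-c}q^{-l}}{1-uX_s\xi^{-c}q^{-l}}\right)^{\kappa_\mu(c)-\kappa_{\mu_l}(c)} .
\end{equation}
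Every factor $1-z$ which occurs with nonzero exponent has $|z|<1$, because $|X_s/X_{s'}|<1$. Apply (\ref{corner}) to the sequence $\mu_l$ and to the constant sequence $\mu$, with $Y=X_s$ and $Y=uX_s=q\xi^{-e}X_s$. The logarithm of the modulus of this product is at most $C\sqrt N/\beta$.

Next consider the factors $S$. By (\ref{theta}) and (\ref{kappa}),
\begin{equation}\label{Sproduct}
 \sum_{s'\in\mu}\log|S^*(\xi^{s-s'})|=\sum_c\kappa_\mu(c)\log|\vartheta^*(\xi^{s-c})|
 =\sum_c\kappa_\mu(c)\,\varpi(\xi^{s-c})\ ,
\end{equation}
where $\varpi(z)=\log|\vartheta^*(z)|+h(z)\log|u|$. The linear term drops out because (\ref{kappa}) vanishes to second order at $x_1=x_2=1$. The function $\varpi$ is invariant under $z\to qz$, so we may estimate it for $0\leq h(z)<1$. There the only factor of $\vartheta$ whose argument can have negative height is $1-q/uz$, and that height exceeds $-1$. Hence (\ref{psi}) gives
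\begin{equation}\label{varpi}
 |\varpi(z)|\leq2\beta+\sum_{l\in\mathbb Z}\left[\psi(zq^{-l})+\psi(uzq^{-l})\right] .
\end{equation}
By (\ref{corner}) for the constant sequence $\mu$, the sum (\ref{Sproduct}) is at most $C\sqrt N/\beta$.

Finally, $\log|\vartheta^*(\xi^{-s})|=\varpi(\xi^{-s})+h(\xi^s)\log|u|\leq\varpi(\xi^{-s})$. This is bounded in the same way, using (\ref{corner}) for empty diagrams. Multiplying over the $N$ boxes, we find
\begin{equation}
 \log W(\pi)\leq CN^{3/2}/\beta\qquad\hbox{for all $\lambda$ and $\pi$}.
\end{equation}
There are at most $2^N$ diagrams, and $\sum_\pi|x_3|^{|\pi|}\leq(1-|x_3|)^{-N}\leq e^{CN/\beta}$. The sum over $\rho$ obeys the same bound. Inserting these estimates in (\ref{residue}) and (\ref{W}) proves (\ref{main}).

Let $d_N$ be the coefficient in $I_N$ of any monomial of total degree $n$, or the coefficient of $x^{n/2}$ in the unrefined index. Cauchy's inequality gives $\log|d_N|\leq\beta n+CN^{3/2}/\beta$. Choosing $\beta=N^{3/4}n^{-1/2}$, one obtains
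\begin{equation}\label{entropy}
 \boxed{\ \log|d_N|\leq C\,N^{3/4}\,n^{1/2}\qquad{\rm for\ all}\quad n\geq N^{3/2}\ }
\end{equation}
For $n\leq N^{3/2}$, the choice $\beta=1$ gives $\log|d_N|\leq CN^{3/2}$.

For comparison, the entropy of large black holes is $\sqrt{wn}$ with $w=\frac{\pi^2}{3\sqrt2}N^{3/2}$ \cite{CHK,BHSVZ}. Both exponents in (\ref{entropy}) agree with it. The estimate of \cite{BHSVZ} for the zero flux sector of (\ref{abjm}) has $w\propto N^2$. By (\ref{duality}) and (\ref{entropy}), such growth must cancel in the sum over fluxes at $k=1$ once $N$ is large.

\subsection{Adding flavors}

The ADHM theory with $\ell$ fundamental hypermultiplets describes M2-branes on $\mathbb C^2\times\mathbb C^2/\mathbb Z_\ell$. Its index $I_N^{(\ell)}$ is obtained by replacing the one-body factor in (\ref{F}) by
\begin{equation}
 x_3^{\ell m}\prod_{\alpha=1}^\ell E(tX/a_\alpha)E(a_\alpha/w)\ .
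\end{equation}
For $|a_\alpha|=1$, and under the hypotheses of (\ref{main}), we claim that
\begin{equation}\label{flavor}
 \log|I_N^{(\ell)}|\leq\frac C\beta\left(\sqrt\ell\,N^{3/2}+\ell N\log^2(2\ell N)\right) .
\end{equation}
The leading term has the dependence on $\ell$ expected from the volume of $S^7/\mathbb Z_\ell$.

On the torus (\ref{torus}), the index is holomorphic for $|h(a_\alpha)|<h(t)/2$. The logarithm of its maximum over the phases of $a_\alpha$ is a convex symmetric function of the heights $\delta_\alpha=h(a_\alpha)$. Its value at zero is therefore at most its value at any point with $\sum\delta_\alpha=0$. We choose such a point generically, with
\begin{equation}
 \frac1{C\ell N^2}\leq|\delta_\alpha-\delta_{\alpha'}|\leq\frac{c_0}{2(2N+1)^2}\qquad(\alpha\neq\alpha')\ ,
\end{equation}
where $c_0$ is the constant in (\ref{dioph}).

Poles now lie on $\ell$ disjoint lattices $a_\alpha\xi^pq^n$. A variable frozen on one lattice produces neither zeros nor poles on another. So appendix A applies to each lattice separately, and (\ref{residue}) becomes a sum over $\ell$-tuples of diagrams with $\sum|\lambda_\alpha|=N$. In (\ref{W}), $x_{3,4}$ are replaced by $x_{3,4}^\ell$, and each box has $\ell$ one-body factors.

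Apply the estimates of section 3.1 to a box of $\lambda_\alpha$ and its predecessors in $\lambda_{\alpha'}$. For $\alpha\neq\alpha'$, the heights in (\ref{corner}) are shifted by $\delta_\alpha-\delta_{\alpha'}$. By (\ref{dioph}), this reduces a nonzero height by at most a factor of two. At most one term had height zero, and it now contributes at most $\log(C\ell N^2/\beta)$. The bound is thus $C\beta^{-1}(|\lambda_{\alpha'}|^{1/2}+\log^2(2\ell N))$. Summing over $\alpha'$ with $\sum|\lambda_{\alpha'}|^{1/2}\leq\sqrt{\ell N}$, and then over the $N$ boxes, gives (\ref{flavor}). The number of tuples, at most $4^{N+\ell}$, is absorbed in the constant.

\subsection{Real fugacities: all levels}

We return to (\ref{abjm}). Every point of $[0,1)^4$ has a complex neighborhood on which, for some $\sigma,\eta\in(0,1)$,
\begin{equation}\label{real}
 \boxed{\ |I_{N,k}|\leq\prod_{j\geq1}(1-\sigma^j)^{-2}\prod_{m\geq1}\prod_{j\geq0}(1-\eta^m\sigma^j)^{-4}
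 \qquad{\rm for\ all}\ N,k\geq1\ }
\end{equation}

To prove this, first take the $x_a$ real and put $f=\frac12(f^++f^-)$. The polynomials
\begin{equation}
 2(1-q)(1\pm f)=2(1-q)\pm\sum_a(x_a-q/x_a)
\end{equation}
are affine in each $x_a$. They are non-negative at all vertices of the unit cube, and positive at the origin. Hence $|f|<1$ on $[0,1)^4$. The Fourier transform of $P$ is the Poisson kernel, so $P\geq\frac{1-x}{1+x}$. By (\ref{letters}), the Hermitian part of each $\mathsf F_n$ is bounded above by a number less than one. Moreover $\|\mathsf F_n\|$ decays geometrically in $n$.

Now shift the contours by $U_m\to\eta^{{\rm sgn}\,m}U_m$ and $\tilde U_m\to\eta^{-{\rm sgn}\,m}\tilde U_m$, with $\eta<1$ close to one. This conjugates $\mathsf F_n$ by a diagonal matrix with entries $1,\eta^{\pm n}$. The series in the exponent stays convergent, so no pole is crossed. If $\eta$ is close enough to one and the $x_a$ stay in a small complex neighborhood, there is a $\sigma<1$ such that the Hermitian part of the new $\mathsf F_n$ is at most $\sigma^n$ for every $n$. For large $n$ this follows from the decay of the norm, and for the finitely many others from continuity.

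The determinants now supply the factor $\eta^{k\sum|m|(N_m+\tilde N_m)}$, and $|x^{\epsilon_0}|\leq1$. After taking absolute values the matrix integrals decouple. Cauchy's identity for Schur functions gives
\begin{equation}
 \int_{U(M)}dU\exp\Big[\sum_n\frac{\sigma^n}n|{\rm tr}\,U^n|^2\Big]=\prod_{j=1}^M\frac1{1-\sigma^j}\ .
\end{equation}
For the two zero flux blocks we bound this by its value at $M=\infty$. For the others we sum freely over $M$, using Euler's identity $\sum_Mz^M\prod_{j=1}^M(1-\sigma^j)^{-1}=\prod_{j\geq0}(1-z\sigma^j)^{-1}$. This proves (\ref{real}).

Convergence follows as well. Fix the nonzero fluxes and let $N$ grow. Each Taylor coefficient of this sector involves finitely many moments of traces of powers of $U_0$ and $\tilde U_0$. For large $N$ these equal their Gaussian values \cite{DS}, which are the values used in \cite{Kim}. By Vitali's theorem the sector converges on a connected neighborhood of $[0,1)^4$. The majorant above is summable over sectors and independent of $N$. Therefore $I_{N,k}$ converges there, locally uniformly, to the analytic continuation of the large $N$ series of \cite{Kim}. In particular there is no phase transition of any order at real fugacities in $(0,1)^4$.

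\section{Conclusion}

We have shown that the logarithm of the complete M2-brane index is at most of order $N^{3/2}/\beta$ at all complex fugacities, and that its entropy is at most of the order of the black hole entropy. The reduction from $N^2$ has two sources. An exchange between flux sectors forbids two eigenvalues from occupying the same box. The relation $x_1x_2u=q$, imposed by the superpotential, then makes the two-body interaction a second difference, which sees only the corners of a diagram.

Our result is an upper bound. We have not proved a matching lower bound, nor fixed the constant in (\ref{entropy}) at its Bekenstein-Hawking value. The evidence that the exponents are optimal is the saddle point calculation of \cite{CHK}. Dominance of that particular saddle remains open, but no other contribution can change the power of $N$ upwards.

For the Chern-Simons theory with $k\geq2$, we control only a neighborhood of the real fugacities. One expects (\ref{main}) to hold with an extra factor $\sqrt k$, as in (\ref{flavor}). Our method does not give this, because the flux sum for one of the two gauge groups diverges on the analogue of the contour (\ref{common}).

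\appendix

\section{Details of the residue calculation}

In this appendix $N$ and the fugacities are fixed, and constants may depend on them.

\subsection{Convergence}

As $z\to0$, both $E(z)$ and $\phi(z)$ tend to one. Their behavior at large $z$ follows from (\ref{theta}) and (\ref{periodic}). Let $r=\max(|x_3|,|x_4|)$. If $z$ stays in a compact subset of $\mathbb C^*$ avoiding the $q^{\mathbb Z}$ orbits of the relevant poles, then for all $a,b\in\mathbb Z$
\begin{equation}\label{tails}
 |\phi(zq^a)|\leq{\rm const}\ ,\qquad
 \big|x_3^{a-b}E(tzq^a)E(z^{-1}q^{-b})\big|\leq{\rm const}\cdot r^{|a|+|b|}\ .
\end{equation}
The same bounds hold for the starred functions at any fixed $z$.

Thus the flux sum converges absolutely and uniformly on compact sets away from these orbits. This includes the contour (\ref{common}) and the small tori which compute iterated residues. Residues can therefore be taken term by term. The terms of (\ref{residue}) are $O(r^{|\pi|+|\rho|})$.

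Stop the shrinking at $R=R_1|q|^n$, where $R_1$ avoids the finitely many orbits $|\xi^p||q|^{\mathbb Z}$ with $|p|\leq N+1$. Once the frozen positions are known to have the form (\ref{residue}), the bounds (\ref{tails}) show that all terms which still contain an integral add up to $O(r^n)$. They disappear as $n\to\infty$.

\subsection{Orders of the poles}

We argue by induction on the number of frozen variables. Suppose that they sit at $w_s=\xi^sq^{\rho(s)}$, where $\rho$ is a reverse plane partition on a diagram $\lambda$, possibly empty. Suppose also that their flux sum has been reduced to a sum over reverse plane partitions $\pi$. By (\ref{Gamma}), a remaining variable can have a one-body pole only at
\begin{equation}
 X=\xi^pq^a\ ,\qquad w=\xi^pq^b\ .
\end{equation}
Distinct pairs $(p,b)$ give distinct moduli. Only points with $|w|\leq|t|^{-1/2}$ and $|w|\leq|w_s|$ for all $s$ can still be met. Since $|q|<|t|$, such points satisfy
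\begin{equation}\label{ahead}
 b>\rho(p+e_1),\ \rho(p+e_2),\ \rho(p+e)\ ;\qquad b\geq\rho(p-e)\ ;\qquad b>0\ \ {\rm if}\ p=-e\ .
\end{equation}
Here and below, any term or condition referring to a box outside $\lambda$ is omitted.

Let $\nu(a)=\frac12$ for $a\geq0$ and $\nu(a)=-\frac12$ for $a<0$. The pole of $\Gamma$ at $(q^a,q^b)$ has order $\nu(a)+\nu(b)$, where a negative order means a zero. From (\ref{Gamma}), the order of the pole in $w$ is
\begin{equation}\label{order}
 \big[D^-_\pi(a)+D^-_\rho(b)\big]+\big[D^+_\pi(a)+D^+_\rho(b)\big]-\delta_{a,\pi(p)}-\delta_{b,\rho(p)}\ ,
\end{equation}
with
\begin{equation}
\begin{aligned}
 D^-_\pi(a)&=\sum_{i=1,2}\nu\big(a-\pi(p-e_i)\big)-\nu\big(a-\pi(p-e)\big)+\delta_{p,0}\,\nu(a)\ ,\\
 D^+_\pi(a)&=\sum_{i=1,2}\nu\big(\pi(p+e_i)-a\big)-\nu\big(\pi(p+e)-a\big)+\delta_{p,-e}\,\nu(-a)\ .
\end{aligned}
\end{equation}

The second bracket in (\ref{order}) is never positive. To see this, let $j$ be the number of boxes $p+e_i$ in $\lambda$, and use (\ref{ahead}) and the monotonicity of $\pi,\rho$.
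\begin{itemize}
\item Let $p=-e$. If $\lambda$ is empty, $D^+_\rho=-\frac12$ and $D^+_\pi\leq\frac12$. Otherwise both are at most zero.
\item Let $p\neq-e$ and $p+e\notin\lambda$. Then $D^+_\rho=-j/2$ and $D^+_\pi\leq j/2$.
\item Let $p\neq-e$ and $p+e\in\lambda$. If $j=1$, then $p\notin\mathbb Z^2_{\geq0}$ and both are at most zero. If $j=2$, then $D^+_\rho=-\frac12$ and $D^+_\pi\leq\frac12$.
\end{itemize}
For $p\in\mathbb Z^2_{\geq0}$, this bracket vanishes exactly when $a\leq\pi(p+e_i)$ for $i=1,2$.

Now consider the first bracket. If $p$ is in $\lambda$ or is addable, then $D^-_\pi(a)\leq\frac12$. Equality holds exactly when $a\geq0$ and $a\geq\pi(p-e_i)$ for $i=1,2$. The same is true of $D^-_\rho(b)$. For any other $p$ there are three possibilities. Either no term is present; or $p-e$ and one $p-e_i$ are present, and both $D^-$ are at most zero; or only $p-e$ is present, and $D^-_\rho=-\frac12$ by (\ref{ahead}). In each of these cases the bracket is at most zero.

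It follows that every pole is simple, and is of one of two kinds. In the first kind $p$ is addable, and the values $a,b$ extend $\pi,\rho$ to reverse plane partitions on $\lambda\cup\{p\}$. In the second kind $p\in\lambda$, the number $b\neq\rho(p)$ obeys $b\geq0$ and $b\geq\rho(p-e_i)$, and
\begin{equation}\label{range}
 \max\big(0,\pi(p-e_1),\pi(p-e_2)\big)\leq a\leq\min\big(\pi(p+e_1),\pi(p+e_2)\big)\ ,\qquad a\neq\pi(p)\ .
\end{equation}

\subsection{Cancellation between flux sectors}

Poles of the second kind cancel in the flux sum. The mechanism is the antisymmetry familiar from vortex factorization \cite{HKP,CDZ1}. Fix $p$ and $b$. Exchanging the numbers $a$ and $\pi(p)$ is an involution without fixed points on the pairs $(\pi,a)$ obeying (\ref{range}).

Near the point in question, multiply $w_i$ and $X_i$ by $e^{y_i}$, for the frozen variables and the new one. For generic values of the other variables, $F_m=H(y)L(y)$. Here $H$ is holomorphic at $y=0$, and $L$ is a product of integer powers of $y_i$ and $y_i-y_j$. Each successive pole is simple, so the iterated residue is $H(0)$ times that of $L$.

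Both $a$ and $\pi(p)$ lie in the interval in (\ref{range}). They therefore give the same value to every $\nu$, and the two terms related by the involution have the same $L$. This $L$ contains no power of $y_p-y_{\rm new}$.

On the hyperplane $y_p=y_{\rm new}$, the involution exchanges $X_p$ and $X_{\rm new}$, keeping all $w_i$ and the total flux fixed. Order the labels in (\ref{F}) so that these two are adjacent. The only change is then $\phi(q^n)\to\phi(q^{-n})$, with $n=a-\pi(p)$. By (\ref{periodic}), this multiplies the term by $S(q^n)=-1$. Hence the two values of $H(0)$ are opposite, and the residues cancel.

Only poles of the first kind remain, which completes the induction. After a variable is frozen at such a pole, no other variable has a pole at the same point, since that would need $p\in\lambda$ and $b=\rho(p)$. If $n$ variables cross the pole, their $n$ equal residues turn the factor $1/n!$ into $1/(n-1)!$. Each pair $(\lambda,\rho)$ is reached exactly once, by adding its boxes in the order $\prec_\rho$. Together with appendix A.1, this proves (\ref{residue}).

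\section{Sums over corners}

We prove (\ref{corner}). For $p\neq0$, the number $6h(\xi^pq^n)=6n+2^{1/3}p_1+2^{2/3}p_2$ is a nonzero algebraic integer, so its norm has modulus at least one. When $|h|\leq1$, its two conjugates are $O(|p|)$. Thus there is an absolute constant $0<c_0\leq1$ such that
\begin{equation}\label{dioph}
 |h(\xi^pq^n)|\geq c_0/|p|^2\qquad(p\neq0,\ n\in\mathbb Z)\ .
\end{equation}

Let $J$ be an interval of length $\delta\leq\frac12$. We first show that
\begin{equation}\label{count}
 \#\{(c,l):\ c\ \hbox{a corner of}\ \mu_l,\ \ h(\xi^cq^l)\in J\}\leq3+C\sqrt M\,\delta^{1/4}\ .
\end{equation}
The corner $-e$ contributes at most once. We treat the other two types separately, writing $d=c$ for a removable box and $d=c+e$ for an addable one.

Suppose that $(d,l)$ and $(d',l')$ have the same type, with $d\leq d'$ in both coordinates and $d\neq d'$. In the removable case $d'\in\mu_{l'}\setminus\mu_l$. In the addable case $d\in\mu_{l'}\setminus\mu_l$. Either way $l'>l$, so the heights differ by more than one. They also differ by at least one if $d=d'$ and $l\neq l'$. The boxes of one type counted in (\ref{count}) are therefore distinct and pairwise incomparable.

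List them as $d^1,\ldots,d^r$, with $d^{i+1}-d^i=(A_i,-B_i)$ and $A_i,B_i\geq1$. Every box strictly smaller than some $d^i$ belongs to $\bigcup_l\mu_l$, which has at most $M$ boxes. The second coordinate of $d^{i+1}$ is at least $r-i-1$. So each of the $A_i$ columns just before $d^{i+1}$ contains at least $r-i$ such boxes. Counting these, and then doing the same with rows, gives
\begin{equation}
 \sum_{i=1}^{r-1}(r-i)A_i\leq M\ ,\qquad\sum_{i=1}^{r-1}i\,B_i\leq M\ .
\end{equation}
By (\ref{dioph}), $\max(A_i,B_i)\geq(c_0/\delta)^{1/2}$. Since $\sum_i\min(i,r-i)\geq(r-1)^2/4$, we obtain $(r-1)^2\leq8M(\delta/c_0)^{1/2}$. This proves (\ref{count}).

Now put $\Delta=|h(Y\xi^{-c}q^{-l})|$. Cover the range $\Delta\geq\frac12$ by intervals of length $\frac12$. By (\ref{count}), its contribution to (\ref{corner}) is at most
\begin{equation}
 C(1+\sqrt M)\sum_{j\geq1}-\log(1-e^{-\beta j/2})\leq C(1+\sqrt M)/\beta\ .
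\end{equation}
Terms with $\Delta=0$ vanish by the definition of $\psi$. All others have $\Delta\geq c_0/(2N+1)^2$, by (\ref{dioph}). Divide the range $0<\Delta<\frac12$ into shells $2^{-j-1}\leq\Delta<2^{-j}$, with $1\leq j\leq C\log2N$. In this range $\psi\leq\log(2/\beta\Delta)$, so (\ref{count}) bounds its contribution by
\begin{equation}
 C\sum_{j\leq C\log2N}\big(1+2^{-j/4}\sqrt M\big)\Big(j+\log\frac4\beta\Big)
 \leq\frac C\beta\left(\sqrt M+\log^22N\right) .
\end{equation}
Adding the two ranges proves (\ref{corner}).

\end{document}
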